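\documentclass[reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\modules}{mod}
\DeclareMathOperator{\EG}{EG}
\DeclareMathOperator{\SEG}{SEG}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

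\begin{document}

\title[Simple-projective duality for Verdier quotients]
{A short proof of simple-projective duality for Verdier quotients of quiver categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbieri and Qiu proved that the isomorphism between the exchange graphs of hearts and of silting objects descends to Verdier quotients of the 3-Calabi-Yau categories of marked surfaces. We give a short proof which uses no surfaces, no Koszul dual algebras and no lifting of tilts. It applies to every idempotent of a non-positive dg algebra with finite-dimensional cohomology in each degree, and so to every Jacobi-finite quiver with potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note compares two exchange graphs attached to an idempotent of a differential graded (dg) algebra. One is made of hearts and simple tilts, the other of silting objects and mutations.

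The motivating example is the complete Ginzburg algebra $\Gamma=\Gamma(Q,W)$ of a finite quiver with potential whose Jacobian algebra is finite-dimensional. A proper subset $I\subset Q_0$ gives a Ginzburg algebra $\Gamma_I$, an idempotent $e=\sum_{j\notin I}e_j$, and a Verdier quotient of perfectly valued derived categories
\[
0\to\pvd(\Gamma_I)\to\pvd(\Gamma)\xrightarrow{\ \pi\ }\pvd(e\Gamma e)\to0 .
\]
Following \cite{BQ}, let $\EG^\bullet(\pvd(e\Gamma e))$ be the graph of those hearts that are quotients of hearts reachable from the standard heart of $\pvd(\Gamma)$. Let $\SEG^\bullet(\per(e\Gamma e))$ be the graph of those silting objects that can be completed to silting objects reachable from $\Gamma$. Section~\ref{sec_prelim} contains the precise definitions and the results that we quote.

\subsection*{Koszul duality under Verdier quotient}
Barbieri and Qiu \cite[Theorem~1.3]{BQ} show that these graphs are isomorphic when $(Q,W)$ is dual to a triangulation of an unpunctured marked surface. We prove their theorem in the following more general form.

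\begin{theorem}[Theorem~\ref{thm_main}]\label{thm_intro}
Let $\Gamma$ be a non-positive dg algebra with $\dim H^n\Gamma<\infty$ for all $n$, for instance a Ginzburg algebra as above, and let $e\in\Gamma^0$ be an idempotent. Then there is an isomorphism of oriented graphs
\[
\EG^\bullet(\pvd(e\Gamma e))\simeq\SEG^\bullet(\per(e\Gamma e)),
\]
under which the simples of a heart are dual to the indecomposable summands of the corresponding silting object.
\end{theorem}

The proof in \cite{BQ} goes from hearts to silting objects, passing through $\Gamma$. A heart of the quotient is lifted by Jin's reduction theorem \cite{J} and dualized by an unpublished theorem of Keller and Nicol\'as. Each edge is then lifted by a sequence of flips, which is where the surface is needed.

We go in the opposite direction. A silting object $M$ defines a heart $\cH_M$ by an explicit formula, and one exact sequence shows that mutations become simple tilts. This works over $e\Gamma e$ just as well as over $\Gamma$, so no edge has to be lifted. As both graphs in Theorem~\ref{thm_intro} are \emph{full} subgraphs, it remains to see that $M\mapsto\cH_M$ is injective and matches their vertices. Both facts follow from an elementary filtration of perfect objects (Lemma~\ref{lem_filtration}).

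\subsection*{Earlier work}
The map $M\mapsto\cH_M$ goes back to Keller and Vossieck \cite{KV}. Koenig and Yang \cite{KoY} proved that for finite-dimensional algebras it is a bijection onto the finite hearts and respects mutation. For the dg algebras considered here, the bijection is due to Fushimi \cite{Fu}, who uses Koszul duality. Le and Zhu \cite[Theorem~6.7]{LZ} obtain it, with the compatibility with mutation, by reduction to proper dg algebras. The hard part of these theorems is to construct a silting object from an arbitrary finite heart, and we never need to do this.

Closest to our approach is the work of Adachi, Mizuno and Yang \cite[Theorem~1.1(a)]{AMY}, who show in the framework of ST-pairs that the map is injective and takes mutations to tilts. We therefore claim no novelty for the statements in Section~\ref{sec_hearts}, which we prove directly. Lemma~\ref{lem_filtration} is a triangulated substitute for minimal perfect presentations \cite[Lemma~2.14]{Pl}, and the idea of using those to compute ${}^\perp\pvd(\Gamma_I)$ comes from \cite{BQ}. Our contribution is the reduction of Theorem~\ref{thm_intro} to these elementary facts, through Proposition~\ref{prop_compatible}.

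\subsection*{Applications}
For marked surfaces, composing Theorem~\ref{thm_intro} with the isomorphism of \cite{BMQS} between $\EG^\bullet(\pvd(e\Gamma e))$ and a graph of mixed-angulations recovers \cite[Theorem~1.4]{BQ}. The separate description of $\EG^\bullet(\pvd(e\Gamma e))$ as a quotient graph \cite[Theorem~1.1]{BQ} is neither used nor reproved here.

\section*{List of notation}
\begin{itemize}
\item $\cD(\Lambda)$ \quad derived category of right dg $\Lambda$-modules
\item $\per\Lambda$ \quad thick subcategory of $\cD(\Lambda)$ generated by $\Lambda$
\item $\pvd\Lambda$ \quad dg modules with finite-dimensional total cohomology
\item $\Hom^\bullet(P,D)=\bigoplus_{n\in\mathbb Z}\Hom(P,D[n])$
\item ${}^\perp\cS=\{P\in\per\Lambda\mid\Hom^\bullet(P,\cS)=0\}$, for $\cS\subset\pvd\Lambda$
\item $\langle S\rangle$ \quad extension closure of an object $S$
\item $M_K=\bigoplus_{i\in K}M_i$ \quad summand of a silting object $M=\bigoplus_iM_i$
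\item $\cH_M$, $S_i^M$ \quad heart of $M$ and its simples (Section~\ref{subsec_silting})
\end{itemize}

\section{Preliminaries on categories and notation}\label{sec_prelim}

We work over an algebraically closed field $\kk$. Subcategories are full and closed under isomorphisms.

\subsection{Hearts and tilts}
By a \emph{heart} we mean the heart of a bounded t-structure. It is \emph{finite} if it has finite length and finitely many simples up to isomorphism. Both halves of a bounded t-structure are generated under extensions by shifts of the heart. Hence two hearts $\cH\subset\cH'$ of the same category are equal.

If $(\cT,\cF)$ is a torsion pair in a heart $\cH$, the \emph{forward tilt} $\cF[1]*\cT$ is a heart, in which $(\cF[1],\cT)$ is a torsion pair \cite{HRS}. When $\cF=\langle S\rangle$ for a simple $S\in\cH$, the tilt is called \emph{simple} and is denoted by $\mu_S^\sharp\cH$. In a finite heart every simple $S$, rigid or not, gives such a torsion pair, with $\cT=\{A\in\cH\mid\Hom(A,S)=0\}$.

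The oriented graph $\EG(\pvd\Lambda)$ has a vertex for each heart of $\pvd\Lambda$ and an edge $\cH\to\mu^\sharp_S\cH$, labelled by $S$, for each simple forward tilt.

\subsection{Silting objects}\label{subsec_silting}
Let $\Lambda$ be a non-positive dg algebra which is \emph{locally finite}, that is, $\dim H^n\Lambda<\infty$ for all $n$. By d\'evissage, $\per\Lambda$ is Hom-finite, hence Krull-Schmidt. In the same way, for $P,P'\in\per\Lambda$ and $D\in\pvd\Lambda$, we have $\Hom(P,P'[n])=0$ for $n\gg0$ and $\dim\Hom^\bullet(P,D)<\infty$.

A \emph{silting object} is a sum $M=M_1\oplus\dots\oplus M_r$ of pairwise non-isomorphic indecomposables with $\thick M=\per\Lambda$ and $\Hom(M,M[n])=0$ for $n>0$. We regard $\Lambda$ as a silting object by discarding repeated summands. Write $M=M_k\oplus M'$, and complete a minimal left $\add M'$-approximation $f$ of $M_k$ to a triangle
\begin{equation}\label{eq_exchange}
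M_k\xrightarrow{\ f\ }B\longrightarrow M_k^\sharp\longrightarrow M_k[1].
\end{equation}
The \emph{forward mutation} $\mu_k^\sharp M=M_k^\sharp\oplus M'$ is a silting object with $k$-th summand $M_k^\sharp$. The dual construction gives a silting object $\mu_k^\flat M$ with $\mu_k^\sharp\mu_k^\flat M\simeq M$; see \cite[Theorem~2.31 and Proposition~2.33]{AI}. The oriented graph $\SEG(\per\Lambda)$ has the isomorphism classes of silting objects as vertices and the forward mutations as edges.

A silting object $M$ is a compact generator of $\cD(\Lambda)$ without positive self-extensions. By \cite[Theorem~1.3]{HKM}, the subcategories
\begin{align*}
\cD_M^{\le0}&=\{D\mid\Hom(M,D[n])=0\text{ for }n>0\},\\
\cD_M^{\ge0}&=\{D\mid\Hom(M,D[n])=0\text{ for }n<0\}
\end{align*}
form a t-structure on $\cD(\Lambda)$, and $\Hom(M,-)$ is an equivalence from its heart to $\Mod\End(M)$. The cohomology $H^n_M(D)$ corresponds to the module $\Hom(M,D[n])$. Since $\thick M=\thick\Lambda$, an object $D$ lies in $\pvd\Lambda$ exactly when $\dim\Hom^\bullet(M,D)<\infty$. So the t-structure restricts to a bounded one on $\pvd\Lambda$, with finite heart
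\[
\cH_M=\{D\in\pvd\Lambda\mid\Hom(M,D[n])=0\text{ for }n\ne0\}\simeq\modules\End(M).
\]
The algebra $\End(M)$ is basic, so the simples $S_i=S_i^M$ of $\cH_M$ can be numbered in such a way that
\begin{equation}\label{eq_dual}
\Hom(M_i,S_j[n])=
\begin{cases}\kk&\text{if }i=j\text{ and }n=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
The heart $\cH_\Lambda\simeq\modules H^0\Lambda$ is the standard one. We write $\EG^\circ(\pvd\Lambda)$ and $\SEG^\circ(\per\Lambda)$ for the connected components containing $\cH_\Lambda$ and $\Lambda$.

\subsection{Localization at an idempotent}
Let $\Gamma$ be a locally finite non-positive dg algebra and $e\in\Gamma^0$ an idempotent. Then $e\Gamma e$ is also locally finite and non-positive. The functor $\pi\colon\cD(\Gamma)\to\cD(e\Gamma e)$, $D\mapsto De$, sends $\pvd\Gamma$ to $\pvd(e\Gamma e)$. Its left adjoint $\ell=-\otimes^{\mathbb L}_{e\Gamma e}e\Gamma$ is fully faithful and restricts to an equivalence
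\[
\ell\colon\per(e\Gamma e)\xrightarrow{\ \sim\ }\thick(e\Gamma)\subset\per\Gamma .
\]
Set $\cV=\{D\in\pvd\Gamma\mid\pi D\simeq0\}$. A heart $\cH$ of $\pvd\Gamma$ is \emph{compatible with $\cV$} if its t-structure restricts to $\cV$ and $\cH\cap\cV$ is a Serre subcategory of $\cH$.

\begin{definition}[\cite{BQ}]\label{def_bullet}\leavevmode
\begin{itemize}
\item $\EG^\bullet(\pvd(e\Gamma e))$ is the full subgraph of $\EG(\pvd(e\Gamma e))$ on the essential images $\pi(\cH)$ of the hearts $\cH\in\EG^\circ(\pvd\Gamma)$ compatible with $\cV$.
\item $\SEG^\bullet(\per(e\Gamma e))$ is the full subgraph of $\SEG(\per(e\Gamma e))$ on those $X$ for which $\ell X$ is a direct summand of some $Y\in\SEG^\circ(\per\Gamma)$.
\end{itemize}
\end{definition}

\subsection{Ginzburg algebras}
A non-positive dg algebra $\Gamma$ with $\dim H^0\Gamma<\infty$ and $\pvd\Gamma\subset\per\Gamma$ is locally finite \cite[Proposition~2.5]{KaY}. The inclusion holds for the complete Ginzburg algebra of any finite quiver with potential \cite[Appendix]{KeY}. Thus all algebras $\Gamma(Q,W)$ considered in \cite{BQ} are locally finite, and we use nothing else about them. For $e=\sum_{j\notin I}e_j$, the kernel $\cV$ is the subcategory $\pvd(\Gamma_I)$ of the Introduction.

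\section{Hearts of silting objects}\label{sec_hearts}

In this section $\Lambda$ is any locally finite non-positive dg algebra, and $M$ is a silting object of $\per\Lambda$ with simples $S_1,\dots,S_r$.

\subsection{Filtering perfect objects}

\begin{lemma}\label{lem_filtration}
Every $P\in\per\Lambda$ is an iterated extension of objects $M_i[n]$, in which $M_i[n]$ occurs exactly $\dim\Hom(P,S_i[n])$ times.
\end{lemma}

\begin{proof}
We use induction on the finite number $d(P)=\sum_j\dim\Hom^\bullet(P,S_j)$. There is nothing to prove for $P=0$. If $P\neq0$, then $\Hom^\bullet(M,P)\ne0$, and after a shift we may assume that $P\in\cD_M^{\le0}$ and $\Hom(M,P)\ne0$. Then $H_M^0(P)$ is a non-zero object of $\cH_M$, so it has a simple quotient $S_i$. The composite $g\colon P\to H^0_M(P)\to S_i$ becomes surjective under $\Hom(M,-)$. Hence there is $h\colon M_i\to P$ with $gh\ne0$. In particular $d(P)>0$.

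Complete $h$ to a triangle $M_i\to P\to P'\to M_i[1]$. By \eqref{eq_dual}, the element $gh$ spans $\bigoplus_j\Hom^\bullet(M_i,S_j)$. So the long exact sequences break into short exact sequences
\[
0\to\Hom(P',S_j[n])\to\Hom(P,S_j[n])\to\Hom(M_i,S_j[n])\to0
\]
for all $j$ and $n$. Thus $d(P')=d(P)-1$, and the claim for $P'$ gives the claim for $P$.
\end{proof}

\begin{cor}\label{cor_filtration}\leavevmode
\begin{itemize}
\item[i)] If $N$ is a silting object with $\cH_N=\cH_M$, then $N\simeq M$.
\item[ii)] For every $K\subset\{1,\dots,r\}$ we have ${}^\perp\{S_i\mid i\notin K\}=\thick M_K$.
\end{itemize}
\end{cor}

\begin{proof}
i) Number the summands of $N$ so that $S_i^N=S_i$. By \eqref{eq_dual} for $N$, the filtration of $N_i$ given by Lemma~\ref{lem_filtration} has the single factor $M_i$.

ii) The inclusion $\subset$ is Lemma~\ref{lem_filtration}, and $\supset$ is \eqref{eq_dual}.
\end{proof}

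\subsection{Mutations and simple tilts}

\begin{prop}\label{prop_mutation}
If $N=\mu^\sharp_kM$, then $\cH_N=\mu^\sharp_{S_k}\cH_M$ and $S_k^N\simeq S_k[1]$.
\end{prop}

\begin{proof}
Write $N=M_k^\sharp\oplus M'$ as in \eqref{eq_exchange}, and let $A\in\cH_M$. Then $\Hom(M',A[n])=0$ for $n\ne0$. Applying $\Hom(-,A)$ to \eqref{eq_exchange} gives $\Hom(M_k^\sharp,A[n])=0$ for $n\ne0,1$, and an exact sequence
\[
0\to\Hom(M_k^\sharp,A)\to\Hom(B,A)\xrightarrow{f^*}\Hom(M_k,A)\to\Hom(M_k^\sharp,A[1])\to0 .
\]

Suppose that $A\in\langle S_k\rangle$. Then $\Hom(M',A)=0$, so $\Hom(B,A)=0$ and $\Hom(M_k^\sharp,A)=0$. Hence $A[1]\in\cH_N$. For $A=S_k$ the sequence also shows that $\Hom(N,S_k[1])=\Hom(M_k^\sharp,S_k[1])=\kk$, so $S_k[1]\simeq S_k^N$.

Suppose that $\Hom(A,S_k)=0$. Then the projective cover of the $\End(M)$-module $\Hom(M,A)$ is induced by a morphism $C\to A$ with $C\in\add M'$. Every morphism $M_k\to A$ lifts to $C$, and therefore factors through the approximation $f$. So $f^*$ is surjective and $A\in\cH_N$.

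The heart $\mu^\sharp_{S_k}\cH_M$ consists of extensions of the objects just found in $\cH_N$. It is therefore contained in the heart $\cH_N$, and so equal to it.
\end{proof}

\begin{theorem}\label{thm_embedding}
The map $M\mapsto\cH_M$ is an isomorphism of oriented graphs from $\SEG(\per\Lambda)$ onto a union of connected components of $\EG(\pvd\Lambda)$. In particular, it restricts to $\SEG^\circ(\per\Lambda)\simeq\EG^\circ(\pvd\Lambda)$.
\end{theorem}

\begin{proof}
The map is injective on vertices by Corollary~\ref{cor_filtration}\,i). By Proposition~\ref{prop_mutation}, it matches the $r$ edges leaving $M$ with the $r$ edges leaving $\cH_M$. So it is an isomorphism onto a full subgraph which no edge leaves.

It remains to show that no edge enters this subgraph from outside. Suppose that $\cH_M=\mu^\sharp_S\cH$ for some heart $\cH$ and some simple $S\in\cH$. Choose an epimorphism $u\colon S[1]\to S_k$ onto a simple of $\cH_M$. Since $\langle S\rangle[1]$ is a torsion class in $\cH_M$, it contains $S_k$, so there is a non-zero morphism $v\colon S_k\to S[1]$. The composite $vu$ is non-zero, hence invertible by Schur's lemma in $\cH$. Thus $u$ is an isomorphism.

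The edge $\cH\to\cH_M$ is therefore labelled by $S_k[-1]$. By Proposition~\ref{prop_mutation}, so is the edge $\cH_{\mu_k^\flat M}\to\cH_M$. The target and the label of an edge determine its source, which here is
\[
\{A\in\cH_M\mid\Hom(S_k,A)=0\}*\langle S_k\rangle[-1].
\]
Hence $\cH=\cH_{\mu_k^\flat M}$.
\end{proof}

\section{Simple-projective duality}

We now apply Section~\ref{sec_hearts} to both $\Gamma$ and $e\Gamma e$, and compare the two through the adjunction $(\ell,\pi)$.

\subsection{Compatible hearts}
We first observe that
\begin{equation}\label{eq_perp}
{}^\perp\cV=\thick(e\Gamma).
\end{equation}
The inclusion $\supset$ holds because $\Hom^\bullet(e\Gamma,D)=H^*(\pi D)$. For the other one, take $M=\Gamma$ and choose $K$ with $\add M_K=\add(e\Gamma)$. The simples $S_i$ with $i\notin K$ lie in $\cV$ by \eqref{eq_dual}, so Corollary~\ref{cor_filtration}\,ii) gives ${}^\perp\cV\subset\thick(e\Gamma)$.

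\begin{prop}\label{prop_compatible}
For a silting object $Y$ of $\per\Gamma$, the following are equivalent:
\begin{itemize}
\item[a)] the heart $\cH_Y$ is compatible with $\cV$;
\item[b)] $Y$ has a direct summand $\ell X$, where $X$ is a silting object of $\per(e\Gamma e)$.
\end{itemize}
For any $X$ as in \textup{b)}, we have $\pi(\cH_Y)=\cH_X$.
\end{prop}

\begin{proof}
Assume a), and let $K=\{i\mid S_i^Y\notin\cV\}$. The Serre subcategory $\cH_Y\cap\cV$ is the extension closure of the $S_i^Y$ with $i\notin K$. As it is a heart of $\cV$, these simples generate $\cV$. By Corollary~\ref{cor_filtration}\,ii) and \eqref{eq_perp},
\[
\thick Y_K={}^\perp\cV=\thick(e\Gamma).
\]
Since $\ell\colon\per(e\Gamma e)\to\thick(e\Gamma)$ is an equivalence, $Y_K\simeq\ell X$ for a silting object $X$.

Assume b). The adjunction
\begin{equation}\label{eq_adjunction}
\Hom(X,\pi D[n])\simeq\Hom(\ell X,D[n])
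\end{equation}
shows that $\pi$ is t-exact for the t-structures of $Y$ and $X$. So its kernel $\cV$ is stable under truncation. Moreover $\cH_Y\cap\cV$ is the kernel of the exact functor $\pi\colon\cH_Y\to\cH_X$, hence a Serre subcategory. This proves a).

Finally, let $E=\End(Y)$ and let $\varepsilon\in E$ be the projection onto $\ell X$, so that $\End(X)\simeq\varepsilon E\varepsilon$. By \eqref{eq_adjunction}, the functor $\pi\colon\cH_Y\to\cH_X$ is identified with
\[
\modules E\to\modules(\varepsilon E\varepsilon),\qquad A\mapsto A\varepsilon .
\]
It is essentially surjective, because $(L\otimes_{\varepsilon E\varepsilon}\varepsilon E)\varepsilon\simeq L$ for every $\varepsilon E\varepsilon$-module $L$.
\end{proof}

\subsection{Duality for $\pvd(e\Gamma e)$ and $\per(e\Gamma e)$}

\begin{theorem}\label{thm_main}
Let $\Gamma$ be a locally finite non-positive dg algebra and $e\in\Gamma^0$ an idempotent. The map $X\mapsto\cH_X$ is an isomorphism of oriented graphs
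\[
\SEG^\bullet(\per(e\Gamma e))\xrightarrow{\ \sim\ }\EG^\bullet(\pvd(e\Gamma e)).
\]
The summands of $X$ and the simples of $\cH_X$ satisfy $\Hom(X_i,S_j^X)=\delta_{ij}\kk$, and the mutation at $X_k$ corresponds to the tilt at $S_k^X$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm_embedding} for $e\Gamma e$, the map $X\mapsto\cH_X$ identifies $\SEG(\per(e\Gamma e))$ with a full subgraph of $\EG(\pvd(e\Gamma e))$. Both subgraphs in Definition~\ref{def_bullet} are full, so it suffices to match their vertices.

By Theorem~\ref{thm_embedding} for $\Gamma$, the vertices of $\EG^\bullet(\pvd(e\Gamma e))$ are the images $\pi(\cH_Y)$, where $Y\in\SEG^\circ(\per\Gamma)$ and $\cH_Y$ is compatible with $\cV$. By Proposition~\ref{prop_compatible}, these are exactly the hearts $\cH_X$ such that $\ell X$ is a summand of some $Y\in\SEG^\circ(\per\Gamma)$. This is the condition $X\in\SEG^\bullet(\per(e\Gamma e))$.

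The last assertions are \eqref{eq_dual} and Proposition~\ref{prop_mutation}.
\end{proof}

\begin{rmk}
The inverse of our isomorphism is the map $\iota_s$ of \cite[Section~6]{BQ}. That map lifts a heart to a particular compatible heart $\cH_Y$, and deletes from $Y$ the summands dual to the simples in $\cV$. The proof of Proposition~\ref{prop_compatible} shows that what remains is $\ell X$ with $\cH_X=\pi(\cH_Y)$. By Corollary~\ref{cor_filtration}\,i), every compatible lift $\cH_Y$ gives the same $X$.
\end{rmk}

\end{document}
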